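# Soliton resolution for the integrable fractional Fokas–Lenells equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the integrable fractional Fokas–Lenells equation of order $0<\epsilon<1$ and find the large-time behavior of its solutions on the whole line. Every Schwartz initial value with simple eigenvalues and no spectral singularities generates a unique global solution. For $\epsilon\ne\frac12$, this solution splits into solitons, bound states and two explicit radiation waves. The error is $O(\Lambda^{-1}\log\Lambda)$, with $\Lambda=|t|+|x|$, apart from an exponentially localized term of size $|t|^{-1/2}$ when $\epsilon<\frac12$. For $\epsilon=\frac12$ the radiation does not disperse, and the solitons leave behind a localized wave that is periodic in time.

## 1. Introduction

The Fokas–Lenells (FL) equation is an integrable generalization of the nonlinear Schrödinger equation, and it models short pulses in optical fibers [1–3]. After a change of variables it reads
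$$q_{xt}-q+i\sigma|q|^2q_x=0,\qquad\sigma=\pm1,$$
which is the first negative flow of the Kaup–Newell (KN) hierarchy [4].

Its bright solitons were constructed in [5]. Xu and Fan [6] obtained its long-time asymptotics in the absence of solitons. Cheng and Fan [7] included solitons, with error $O(|t|^{-3/4})$ in fixed space-time cones. Global existence without spectral restrictions was shown in [8].

Ablowitz, Been and Carr [9] used squared eigenfunctions to define integrable equations with Riesz fractional dispersion. Multi-solitons of many such equations have since been found, for example in [10–12]. An and Ling [13] introduced the fractional FL (fFL) equation, whose linearization is $q_{xt}=|-\partial^2|^\epsilon q$. They gave a determinant formula for reflectionless solutions and verified the equation for one soliton. They also showed that $N$ solitons with distinct velocities separate as $|t|\to\infty$. To our knowledge, neither the Cauchy problem nor the behavior of solutions with radiation has been treated for this equation.

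We address both questions. Proposition 4 gives global existence and uniqueness. Propositions 5 and 6, our main results, extend the decomposition in [13] to solutions with arbitrary radiation and possibly equal soliton velocities. The estimates hold on the entire line, including the regions where the stationary points tend to infinity or to the singularity of the dispersion relation. They also identify $\epsilon=\frac12$ as the only order at which the radiation fails to decay.

The inverse problem is handled with ideas of Zhou [17,18]. The asymptotic analysis uses the Deift–Zhou method [20] in the $\bar\partial$ form of [21,22], with solitons treated as in [23,24].

In Sec. 2 we put the equation in zero-curvature form and solve it by the inverse scattering transform (IST). In Sec. 3 we prove the asymptotic formulas.

## 2. IST for the fFL equation

Throughout, $0<\epsilon<1$, $u=q_x$, and $z=\lambda^2$ is the spectral parameter. We write
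$$F(z)=\frac{|2z|^{2\epsilon}}z,\qquad f^\#(z)=\overline{f(\bar z)},\qquad \sigma_+=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad\sigma_-=\sigma_+^\top,\qquad\langle s\rangle=\sqrt{1+s^2}.$$
The text of [13] fixes $\sigma=-1$, but its displayed equation and soliton formulas belong to the reduction $\sigma=1$. We use that reduction.

### 2.1. Direct scattering

After conjugation by $\operatorname{diag}(1,\lambda)$, the KN spectral problem becomes
$$\Phi_x=U\Phi,\qquad U=-iz\sigma_3+u\sigma_+-z\bar u\sigma_-.\tag{2.1}$$
Let $u\in W^{2,1}(\mathbb R)$. Let $\Phi^\pm=\Psi^\pm e^{-izx\sigma_3}$ be the Jost solutions, with $\Psi^\pm\to\mathbb I$ as $x\to\pm\infty$. For real $z=s$,
$$\Phi^-=\Phi^+\begin{bmatrix}a&b\\-s\bar b&\bar a\end{bmatrix},\qquad r:=\frac b{\bar a},\qquad D:=1+s|r|^2=|a|^{-2}.$$

The function $a$ extends analytically to $\mathbb C_+$. We call $u$ **regular** if $a$ has no real zeros and its zeros $z_1,\dots,z_N\in\mathbb C_+$ are simple. This is the spectral setting of [13]. It is an open condition and holds for small data.

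Put $Z=\{z_j,\bar z_j\}_{j=1}^N$. With subscripts denoting columns, define
$$M=[\Psi_1^-/a,\ \Psi_2^+]\ \text{ in }\mathbb C_+,\qquad M=[\Psi_1^+,\ \Psi_2^-/a^\#]\ \text{ in }\mathbb C_-.$$
The symmetry of (2.1) gives
$$M=\begin{bmatrix}A&B\\-zB^\#&A^\#\end{bmatrix},\qquad\det M=1,\qquad A(0)=1.\tag{2.2}$$

For constants $c_j\neq0$, set
$$\Theta(s)=2sx-\tfrac12F(s)t,\qquad\gamma_j=c_je^{-2i\bar z_jx+\frac i2F(\bar z_j)t}.$$

**Riemann–Hilbert problem 1.** Find a matrix $n(z;x,t)$ with the following properties.

- **Analyticity:** $n$ is analytic in $\mathbb C\setminus(\mathbb R\cup Z)$.
- **Residue condition:** $n\big(\mathbb I-\frac{\gamma_j\sigma_+}{z-\bar z_j}\big)$ is analytic at $\bar z_j$, and $n\big(\mathbb I+\frac{z_j\bar\gamma_j\sigma_-}{z-z_j}\big)$ is analytic at $z_j$.
- **Jump condition:** $n_+=n_-J$ on $\mathbb R$, where $J=(\mathbb I-re^{-i\Theta}\sigma_+)(\mathbb I-s\bar re^{i\Theta}\sigma_-)$.
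- **Asymptotic behavior:** $n-\mathbb I$ is the sum of its polar parts and the Cauchy integral of an $L^2$ function.

The following facts are standard [4,14,15].

**Proposition 1.** *Let $u\in W^{2,1}$ be regular, and put*
$$\vartheta=\tfrac12\int_x^\infty|u|^2,\qquad g=(\mathbb I-\tfrac i2\bar u\sigma_-)e^{i\vartheta\sigma_3}.$$
*Then $n=g^{-1}M$ solves Riemann–Hilbert problem 1 at $t=0$ for certain $c_j\ne0$. It is continuous up to $\mathbb R$, bounded away from $Z$, and equal to $\mathbb I+O(1/z)$. Moreover $r=O(s^{-2})$, and $\Psi^\pm$ are bounded for real $z$. These bounds are locally uniform in $u$, and the data depend continuously on $u$. The first row $\mu$ of $n$ satisfies*
$$u=\frac{2i\lim_{z\to i\infty}z\mu_2}{\mu_1(0)^2}.\tag{2.3}$$
*If $u=q_x$ and $q$ vanishes at $\pm\infty$, then $r(0)=0$ and*
$$q=\mu_2(0)/\mu_1(0).\tag{2.4}$$
*If $q$ is a Schwartz function, so is $r$.*

*Proof.* The matrix $g^{-1}\Phi$ solves the Zakharov–Shabat system with upper and lower potentials
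$$p=ue^{-2i\vartheta},\qquad \tilde p=\big(\tfrac14|u|^2\bar u+\tfrac i2\bar u_x\big)e^{2i\vartheta}.$$
Both lie in $W^{1,1}$. The Volterra equations of this system give the analytic properties, the bounds $n-\mathbb I=O(1/z)$ and $s\bar r=O(1/s)$, and the formula $2i\lim z\mu_2=p$. For Schwartz potentials they give Schwartz reflection coefficients.

Finally, $\mu=e^{-i\vartheta}(A,B)$. Solving (2.1) at $z=0$ gives $b(0)=\int u$, and $M(0)=\mathbb I+q\sigma_+$ when $q$ vanishes at both ends. ∎

### 2.2. Exact form of the fFL equation

The equation of [13] is
$$q_{xt}=-\frac1{4\pi}\int_{\Gamma_+}\frac{|2\lambda^2|^{2\epsilon}}{\lambda^3s_{11}^2}\,\partial_x(\phi_{11}^-)^2\,I_2\,d\lambda+\frac1{4\pi}\int_{\Gamma_-}\frac{|2\lambda^2|^{2\epsilon}}{\lambda^3s_{22}^2}\,\partial_x(\phi_{12}^-)^2\,I_1\,d\lambda.\tag{2.5}$$
Here $(\phi^\pm_{jk})=\operatorname{diag}(1,\lambda^{-1})\Phi^\pm\operatorname{diag}(1,\lambda)$, $s_{11}=a$, $s_{22}=a^\#$, and
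$$I_k=\int_{\mathbb R}\big((\phi_{1k}^+)^2\bar u-(\phi^+_{2k})^2u\big)dx.$$
Each contour $\Gamma_\pm$ covers the real $z$-axis twice, from $+\infty$ to $-\infty$, and collects $\pm2\pi i$ times the residues at the eigenvalues. As in [13], the factor $|2\lambda^2|^{2\epsilon}$ in a residue takes its value at the eigenvalue.

The integrand of $I_k$ equals $-\lambda^{-1}\partial_x(\phi^+_{1k}\phi^+_{2k})$. Hence $I_2=-ab$ and $I_1=\bar a\bar b$ for real $z$. At a zero of $s_{11}$, where $\phi_1^-=C\phi_2^+$, the same identity gives $I_2=0$ and $\partial_\lambda I_2=\partial_\lambda s_{11}/(\lambda C)$. The zeros of $s_{22}$ are treated in the same way.

Now let $G=M\sigma_3M^{-1}$. Then $G_{12}=-2AB$, and on $\mathbb R$
$$G_+-G_-=2\Phi^+(r\sigma_+-s\bar r\sigma_-)(\Phi^+)^{-1}=2\Phi^-\Big(\frac ba\sigma_+-\frac{s\bar b}{\bar a}\sigma_-\Big)(\Phi^-)^{-1}.\tag{2.6}$$
Define a matrix measure on $\mathbb R\cup Z$ by
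$$d\rho=-\frac1{8\pi}F(s)(G_+-G_-)\,ds+\frac i4\sum_{\zeta\in Z}F(\zeta)\operatorname{Res}_\zeta G\ \delta_\zeta .$$
It satisfies $\partial_x\,d\rho=[U(\zeta),d\rho]$. Substituting the values of $I_k$ and using the last expression in (2.6) turns (2.5) into
$$u_t=\mathcal X:=\int\frac{\partial_x\,d\rho_{12}}\zeta=-2\int\Big(i\,d\rho_{12}+u\,\frac{d\rho_{11}}\zeta\Big).\tag{2.7}$$

By (2.6), the densities of $d\rho_{12}$, $d\rho_{11}/\zeta$ and $d\rho_{21}/\zeta$ are $O(|s|^{2\epsilon-1}\langle s\rangle^{-2})$. Thus (2.7) converges absolutely for every regular $u$.

By a **solution** we mean $q=-\int_x^\infty u$, where $u\in C(\mathbb R;W^{2,1})$ is regular at each time, is $C^1$ in $t$ for each $x$, and satisfies (2.7).

### 2.3. Time evolution

As is usual for singular dispersion relations [16], the time part of the Lax pair is a Cauchy integral. Set
$$V_{12}=\int\frac{d\rho_{12}}{\zeta-z},\qquad V_{11}=-V_{22}=z\int\frac{d\rho_{11}}{\zeta(\zeta-z)},\qquad V_{21}=z\int\frac{d\rho_{21}}{\zeta(\zeta-z)}.$$
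Then
$$V_+-V_-=-\tfrac i4F(G_+-G_-),\qquad\operatorname{Res}_\zeta V=-\tfrac i4F(\zeta)\operatorname{Res}_\zeta G.\tag{2.8}$$
Differentiate in $x$, and use $\frac1{\zeta-z}=\frac1\zeta+\frac z{\zeta(\zeta-z)}$ together with $G_{11}^\#=G_{11}$ and $G_{21}=zG_{12}^\#$. This yields
$$V_x-[U,V]=\mathcal X\sigma_+-z\bar{\mathcal X}\sigma_-.\tag{2.9}$$
So (2.7) is the zero curvature equation $U_t-V_x+[U,V]=0$.

**Proposition 2.** *Along any solution, the eigenvalues are constant, and*
$$r(s,t)=r(s,0)e^{\frac i2F(s)t},\qquad c_j(t)=c_j(0)e^{\frac i2F(\bar z_j)t}.$$

*Proof.* Fix $z\in\mathbb C_+$ and a compact time interval during which $z$ is not an eigenvalue. There $V$ is bounded. It tends to zero as $x\to\pm\infty$, by (2.6), the Riemann–Lebesgue lemma and the decay of the bound states.

By (2.9), the transfer matrix $\Pi(x,x')$ of (2.1) satisfies
$$\Pi_t=V(x)\Pi-\Pi V(x').$$
The matrix $\Pi e^{iz|x-x'|}$ is bounded. Its second column tends to $\Psi_2^+(x)$ as $x'\to+\infty$, and its first column tends to $\Psi_1^-(x)$ as $x'\to-\infty$. Integrating in $t$ and taking these limits gives
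$$\partial_t\Psi_1^-=V\Psi_1^-,\qquad\partial_t\Psi_2^+=V\Psi_2^+.$$
Since $\operatorname{tr}V=0$, the determinant $a(z)$ is constant. This applies to all large $z$, so $a$ is conserved identically. With the symmetry (2.2), we get $M_t=VM$ off $\mathbb R\cup Z$.

The densities defining $V$ lie in some $L^p$ with $p>1$, locally uniformly in $t$. We may therefore take boundary values in the time-integrated equation. For the jump $J=M_-^{-1}M_+$, (2.8) gives
$$J_t=M_-^{-1}(V_+-V_-)M_+=\tfrac i4F[\sigma_3,J].$$
This is the stated law for $r$.

Near $\bar z_j$, write $M=\hat M\big(\mathbb I+\frac{\gamma\sigma_+}{z-\bar z_j}\big)$ with $\hat M$ analytic, and put $L=(\hat M\sigma_+\hat M^{-1})(\bar z_j)\ne0$. The residues of $M_tM^{-1}$ and $G$ are $\gamma_tL$ and $-2\gamma L$. Hence (2.8) gives $\gamma_t=\frac i2F(\bar z_j)\gamma$. ∎

### 2.4. Inverse scattering

We call data $\{r,z_j,c_j\}$ **admissible** if $r$ is Schwartz, $r(0)=0$, $D>0$, the $z_j\in\mathbb C_+$ are distinct, and $c_j\ne0$.

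One transformation will be used repeatedly. Let $\nu=\frac1{2\pi}\log D$. For a finite union of intervals $\mathcal I$ and a set $\Delta\subset\{1,\dots,N\}$, put
$$T=\delta\mathcal B,\qquad\delta(z)=\exp\Big(-i\int_{\mathcal I}\frac{\nu(s)\,ds}{s-z}\Big),\qquad\mathcal B(z)=\prod_{j\in\Delta}\frac{z-\bar z_j}{z-z_j}.\tag{2.10}$$
Then $T^\#=1/T$, $|T(0)|=1$ and $|\delta^{\pm1}|\le e^{\pi\|\nu\|_\infty}$. The jump of $nT^{-\sigma_3}$ is
$$\begin{aligned}&(\mathbb I-rT^2e^{-i\Theta}\sigma_+)(\mathbb I-s\bar rT^{-2}e^{i\Theta}\sigma_-)&&\text{off }\mathcal I,\\&(\mathbb I-\tfrac{s\bar r}DT_-^{-2}e^{i\Theta}\sigma_-)(\mathbb I-\tfrac rDT_+^2e^{-i\Theta}\sigma_+)&&\text{on }\mathcal I.\end{aligned}\tag{2.11}$$
Its residue matrices at $(\bar z_j,z_j)$, which replace $(\gamma_j\sigma_+,-z_j\bar\gamma_j\sigma_-)$, are
$$\begin{aligned}&(k_j\sigma_+,\,-z_j\bar k_j\sigma_-),&&k_j=\gamma_jT(\bar z_j)^2,&&j\notin\Delta,\\&(k_j\sigma_-,\,-z_j^{-1}\bar k_j\sigma_+),&&k_j=\gamma_j^{-1}T'(\bar z_j)^{-2},&&j\in\Delta.\end{aligned}\tag{2.12}$$

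**Proposition 3.** *For admissible data, Riemann–Hilbert problem 1 is uniquely solvable for all $(x,t)$. Formula (2.4) defines a solution of the fFL equation that vanishes as $x\to\pm\infty$ and has these data at $t=0$.*

*Proof.* **Solvability.** The problem for the first row is
$$\begin{aligned}\mu_1&=1-\frac1{2\pi i}\int\frac{s\bar re^{i\Theta}\mu_{2+}}{s-z}ds-\sum_j\frac{z_j\bar\gamma_j\mu_2(z_j)}{z-z_j},\\ \mu_2&=-\frac1{2\pi i}\int\frac{re^{-i\Theta}\mu_{1-}}{s-z}ds+\sum_j\frac{\gamma_j\mu_1(\bar z_j)}{z-\bar z_j}.\end{aligned}\tag{2.13}$$
Write $\mu_1=1+\int_0^\infty K_1e^{-2izy}dy$ in $\mathbb C_-$ and $\mu_2=\int_0^\infty K_2e^{2izy}dy$ in $\mathbb C_+$. Then (2.13) is equivalent to the following system in $L^2(0,\infty)$:
$$\begin{aligned}K_2(y)&=-\Omega(x+y)-\int_0^\infty\Omega(x+y+y')K_1(y')dy',\\K_1(y)&=\frac1{2i}\int_0^\infty\bar\Omega'(x+y+y')K_2(y')dy',\end{aligned}\tag{2.14}$$
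where
$$\Omega(x)=\frac1\pi\int re^{-i\Theta}ds+2i\sum_j\gamma_j .$$

Although $e^{iFt/2}$ is singular at zero, $s^kre^{iFt/2}$ belongs to $C(\mathbb R_t;H^{5/8})$ for every $k\ge0$. Indeed, since $r(0)=0$, its dyadic piece at $|s|\sim2^{-m}$ has $L^2$ norm $O(2^{-3m/2})$ and $H^1$ norm $O(\langle t\rangle2^{m/2})$. By interpolation its $H^{5/8}$ norm is $O(\langle t\rangle2^{-m/4})$, which is summable. Hence $\langle x\rangle^{5/8}\partial_x^k\Omega$ is square integrable on right half-lines, continuously in $t$. In particular the kernels in (2.14) are integrable, so the operators are compact.

Let $(f_1,f_2)$ be a row solving the homogeneous problem. The row $(-zf_2^\#,f_1^\#)$ satisfies the same jump and residue conditions. Their determinant $f_1f_1^\#+zf_2f_2^\#$ is therefore entire. It decays at infinity, because (2.13) shows that $zf_2$ is a constant plus a Cauchy integral and polar parts. So it vanishes identically.

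On $\mathbb R$, the jump condition shows that this determinant equals $|f_{1-}|^2+s|f_{2+}|^2$. Thus $f_{1-}=f_{2+}=0$ for $s>0$. Boundary uniqueness and the jump condition give $f_1=f_2=0$. The Fredholm alternative now yields a unique $\mu$.

The $K_j$ are smooth in $x$. They and their $x$-derivatives are $C^1$ in $t$, since $s^kFr$ is square integrable, continuous and vanishes at infinity. The same determinant argument gives $\mu_1\mu_1^\#+z\mu_2\mu_2^\#=1$, so $|\mu_1(0)|=1$.

**The spatial equation.** Define $M$ by (2.2) with $(A,B)=\mu/\mu_1(0)$, and define $u$ and $q$ by (2.3) and (2.4). The matrix $M_xM^{-1}-izG$ has no jump and no poles, so it is a polynomial of degree at most one.

As $z\to i\infty$, we have $G\to\sigma_3-i\bar u\sigma_-$, and the $(1,2)$ entry of the polynomial tends to $u$. At $z=0$ the polynomial equals $q_x\sigma_+$. Therefore it equals $U$, and $u=q_x$.

**Decay.** For large $x$, locally uniformly in $t$, the operators in (2.14) and their $x$-derivatives have norm $O(x^{-1/8})$. Hence $\|\partial_x^kK_j\|_2=O(x^{-5/8})$. The function
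$$p:=2i\lim z\mu_2=\Omega(x)+\int_0^\infty\Omega(x+y)K_1(y)dy$$
then satisfies $\partial_x^k(p-\Omega)=O(x^{-5/4})$. By (2.13), the $x$-derivatives of $\mu_1(0)$ are bounded. So $u$ is continuous in $t$ with values in $W^{2,1}$ of a right half-line. Also $q\to0$ and $M\to\mathbb I$ as $x\to+\infty$, for nonreal $z$.

For $x\to-\infty$, take $\mathcal I=\mathbb R$ and $\Delta=\{1,\dots,N\}$. By (2.11) and (2.12), $(\mu T^{-\sigma_3})^\#$ solves the row problem at $(-x,-t)$ for admissible data with reflection coefficient $-\overline{rT_+^2}/D$. The preceding estimates apply to it. Thus $u\in C(\mathbb R;W^{2,1})$, and as $x\to-\infty$ we have $q\to0$ and $M\to(T/T(0))^{\sigma_3}$.

These limits identify the columns of $M$ in $\mathbb C_+$ as $(T/T(0))\Psi_1^-$ and $\Psi_2^+$. Since $\det M=1$, we get $a=T(0)/T$. So $u$ is regular, $M$ is its matrix from Sec. 2.1, and $n=g^{-1}M$ solves the matrix problem.

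**The time equation.** The computations at the end of the proof of Proposition 2 show that $M_tM^{-1}$ has the jump and residues (2.8). Its $(1,2)$ entry vanishes at $i\infty$. Its $(1,1)$ entry is bounded at $i\infty$ and vanishes at zero, because $A(0)=1$. By Liouville's theorem these entries are $V_{12}$ and $V_{11}$. The $(1,2)$ entry of the compatibility condition, together with (2.9), is (2.7). ∎

**Proposition 4.** *Let $q_0$ be a Schwartz function with $\partial_xq_0$ regular. Then the fFL equation has exactly one solution with $q(\cdot,0)=q_0$, defined for all $t\in\mathbb R$.*

*Proof.* The data of $q_0$ are admissible by Proposition 1, so Proposition 3 gives existence. By Proposition 2, every solution with this initial value leads to the same Riemann–Hilbert problem. Formula (2.3) then gives uniqueness. ∎

For $r=0$ one recovers the $N$-solitons of [13]. To see this, put $\lambda_j=\sqrt{z_j}$ and choose vectors with $v_{2j}/v_{1j}=\lambda_j\bar\gamma_ja'(z_j)$. The row $(aA,B)$ is rational and has the form
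$$\Big(1+\sum_k\frac{y_kz\bar v_{1k}}{z-\bar z_k},\ \sum_k\frac{y_k\bar\lambda_k\bar v_{2k}}{z-\bar z_k}\Big).$$
It annihilates $(v_{1j},\lambda_jv_{2j})^\top$ at $z_j$. Solving for the $y_k$ and evaluating $q=B(0)$ gives the determinant formula of [13]. That formula therefore solves (2.5) for every $N$.

## 3. Fractional soliton resolution

Let $q$ be a solution with admissible data, for instance the one in Proposition 4. The group velocity and the soliton velocities are
$$v_g(s)=(2\epsilon-1)|2s|^{2\epsilon-2},\qquad v_j=-|2z_j|^{2\epsilon-2}.$$
Indeed,
$$\Theta'(s)=2(x-v_g(s)t),\qquad|\gamma_j|=|c_j|e^{-2\operatorname{Im}z_j\,(x-v_jt)}.$$
From now on $T(z)=T(z;x,t)$ is (2.10) with
$$\mathcal I=\{s:x<v_g(s)t\},\qquad\Delta=\{j:x<v_jt\}.$$

Let $\mathcal V$ be the set of distinct values of the $v_j$. For $v\in\mathcal V$, put $T_v^\pm(z)=T(z;\pm v,\pm1)$. Let $Q_v^\pm$ be the reflectionless solution with data
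$$\big\{z_j,\ c_j\,T_v^\pm(\bar z_j)^2/T_v^\pm(0)^2\ :\ v_j=v\big\}.\tag{3.1}$$
It is a single soliton, or a bound state if several eigenvalues share the velocity $v$. Write
$$q_{\rm sol}=\sum_{v\in\mathcal V}Q_v^{\operatorname{sgn}t},\qquad\Lambda=|t|+|x|,\qquad\mathcal E=\sum_{v\in\mathcal V}e^{-c|x-vt|}.$$
Constants depend only on $\epsilon$ and the data. The constant $c>0$ is small and the exponent $\ell$ is arbitrarily large; both may change from line to line.

### 3.1. The dispersive case $\epsilon\ne\frac12$

If $(2\epsilon-1)xt>0$, then $\Theta$ has two stationary points $s_*=\pm s_0$, where
$$s_0=\frac12\Big(\frac{(2\epsilon-1)t}x\Big)^{\frac1{2-2\epsilon}},\qquad\Theta''(s_*)=\eta\omega,\qquad\omega=\frac{4(1-\epsilon)|x|}{s_0},\qquad\eta=\operatorname{sgn}(xs_*).$$
Put $\nu_*=\nu(s_*)$ and
$$T_*=\lim_{h\downarrow0}T(s_*+\eta h)(\sqrt\omega\,h)^{i\eta\nu_*},\qquad\alpha=r(s_*)T_*^2e^{-i\Theta(s_*)}.$$
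Note that $|T_*|=1$. Define
$$R(s_*)=\frac i{s_*T(0)^2}\sqrt{\frac{\nu_*}{s_*\omega}}\ \exp\Big(i\arg\alpha-i\eta\big(\tfrac\pi4+\arg\Gamma(1+i\nu_*)\big)\Big),$$
and
$$q_{\rm rad}=R(s_0)+R(-s_0),\qquad u_{\rm rad}=-2is_0\big(R(s_0)-R(-s_0)\big).$$
If $(2\epsilon-1)xt\le0$, set $q_{\rm rad}=u_{\rm rad}=0$.

**Proposition 5.** *Let $\epsilon\ne\frac12$. For all large $|t|$ and all $x\in\mathbb R$,*
$$|q-q_{\rm sol}-q_{\rm rad}|+|q_x-\partial_xq_{\rm sol}-u_{\rm rad}|\le C\Big(\frac{\log\Lambda}\Lambda+\frac{\mathcal E}{\sqrt{|t|}}\Big).\tag{3.2}$$
*For $\epsilon>\frac12$, the term containing $\mathcal E$ can be omitted.*

*Proof.* **Step 1: the phase.** Let $d(s)$ be the distance from $s$ to the set consisting of $0$ and the stationary points, if there are any. Put $\Xi(s)=|x|+|v_g(s)t|$. Without stationary points, $|\Theta'|=2\Xi$. With them, $|\Theta'|=2|x|\,\big|1-(s_0/|s|)^{2-2\epsilon}\big|$. In both cases
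$$|\Theta'(s)|\gtrsim\Xi(s)\frac{d(s)}{|s|},\qquad\Xi(s)\gtrsim\frac\Lambda{\langle s\rangle^2}.\tag{3.3}$$
Since $\Xi(s_0)=2|x|$, and $s_0$ is bounded below by a negative power of $\Lambda$, we also have
$$\frac{\langle s_0\rangle^{-\ell}}{|x|}\lesssim\frac1\Lambda,\qquad\frac{\langle s_0\rangle^{-\ell}}{\sqrt\omega}\lesssim\frac1{\sqrt\Lambda},\qquad\log_+\omega\lesssim\log\Lambda.\tag{3.4}$$

Write $z=s+iy$. Choose $\kappa>0$ so small that the double sector $\Sigma=\{|y|\le2\kappa|s|\}$ contains no point of $Z$. Continue $\Theta$ analytically into $\Sigma$ from the two half-lines. There $|\Theta'''|\lesssim\Xi/s^2$, so
$$\operatorname{Im}\Theta=y\Theta'(s)+O(|y|^3\Xi/s^2).$$
After decreasing $\kappa$, it follows that in the lenses $|y|\le\kappa d(s)$ the function $\operatorname{Im}\Theta$ has the sign of $y\Theta'(s)$, and
$$|\operatorname{Im}\Theta|\ge c|y|\,\Xi(s)\,d(s)/|s|.\tag{3.5}$$

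**Step 2: removal of the jump.** Let $\chi$ be a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-\kappa/2,\kappa/2]$ and supported in $(-\kappa,\kappa)$. Put $X=\chi(y/d(s))$. Define $\mathcal R$ by the table below, in which $r$ and $D$ are evaluated at $s$, and $T$ and $\Theta$ at $z$.

| $\mathcal R-\mathbb I$ | $s\notin\mathcal I$ | $s\in\mathcal I$ |
|---|---|---|
| $y>0$ | $Xs\bar r\,T^{-2}e^{i\Theta}\sigma_-$ | $X\frac rD\,T^2e^{-i\Theta}\sigma_+$ |
| $y<0$ | $-Xr\,T^2e^{-i\Theta}\sigma_+$ | $-X\frac{s\bar r}D\,T^{-2}e^{i\Theta}\sigma_-$ |

Each entry has the form $Xf(s)T^{\pm2}e^{\mp i\Theta}\sigma_\pm$, where $f$ is Schwartz and $f(0)=0$. All the exponentials decay, by Step 1.

By (2.11), $\tilde n=nT^{-\sigma_3}\mathcal R$ has no jump. Away from $Z$ it is bounded and satisfies
$$\bar\partial\tilde n=\tilde nW,\qquad W=\bar\partial(Xf)\,T^{\pm2}e^{\mp i\Theta}\sigma_\pm.$$
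In the lenses, outside the disks $\mathbb D_*=\{|z-s_*|<\kappa s_0\}$, we have $d(s)\gtrsim|s|$. There $f(0)=0$ compensates for the growth of $\bar\partial X=O(1/d)$, and
$$|W|\lesssim w:=\langle s\rangle^{-\ell}\,\mathbf 1_{|y|\le\kappa d}\,\exp\Big(-\frac{c|y|\Lambda d}{|s|\langle s\rangle^2}\Big).$$

We use two norms, with integration against area:
$$\|f\|_{\rm I}=\iint|f|\,(1+|z|^{-1}),\qquad\|f\|_{\rm II}=\sup_z\iint\frac{|f(z')|}{|z-z'|}.$$
Integrating first in $y$, and then using $\|w\|_{\rm II}\lesssim(\|w\|_\infty\|w\|_1)^{1/2}$, we obtain
$$\|w\|_{\rm I}\lesssim\int\langle s\rangle^{-\ell}\min\Big(1,\frac1{\Lambda d(s)}\Big)ds\lesssim\frac{\log\Lambda}\Lambda,\qquad\|w\|_{\rm II}\lesssim\frac{\log\Lambda}{\sqrt\Lambda}.\tag{3.6}$$

**Step 3: the soliton model.** Let $S(z)\to\mathbb I$ be the rational matrix with residue conditions (2.12). The choice of $\Delta$ gives $|k_j|\lesssim e^{-c|x-v_jt|}$.

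The finite linear system for $S$ is uniquely solvable for every $k\in\mathbb C^N$. Indeed, delete the indices with $k_j=0$, undo the remaining Blaschke factors, and apply Proposition 3 with $r=0$. Hence $S$ depends smoothly on $k$, with $\det S=1$ and $|S_{11}(0)|=1$. By compactness, $S-\mathbb I=O(\mathcal E)$ on $\Sigma$, and the same bound holds for the coefficient of $1/z$ at infinity.

Let $q_S$ and $u_S$ be obtained by applying (2.4) and (2.3) to the first row of $ST^{\sigma_3}$. Let $v\in\mathcal V$ be nearest to $x/t$. We make two replacements.

1. For $v_j\ne v$, set $k_j=0$. This costs $O(e^{-c\Lambda})$. Membership of these $j$ in $\Delta$ is the same as on the ray $x=vt$.
2. Replace $\delta(0)$ and $\delta(\bar z_j)$ by their values on that ray. The endpoints of $\mathcal I$ depend smoothly on $x/t$ near $v\neq0$, so these values change by $O(|x-vt|/|t|)$. The cost is $O(|t|^{-1}e^{-c|x-vt|})$.

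Multiplying all norming constants by a unimodular number multiplies the solution by that number. So the result of the replacements is $Q_v^{\operatorname{sgn}t}$ and its derivative. The other terms of $q_{\rm sol}$ are $O(e^{-c\Lambda})$. Hence
$$|q_S-q_{\rm sol}|+|u_S-\partial_xq_{\rm sol}|\lesssim1/\Lambda.\tag{3.7}$$

**Step 4: the local model.** If there are no stationary points, skip this step and put $H=\mathbb I$ below. Otherwise set
$$\zeta=\sqrt\omega(z-s_*),\qquad h=|z-s_*|,\qquad\beta=s_*\bar\alpha,\qquad\varrho=|\alpha|+|\beta|\lesssim s_0\langle s_0\rangle^{-\ell}.$$
In (2.11) and in the table, make the replacements
$$f(s)\to f(s_*),\qquad T\to T_*(\eta\zeta)^{-i\eta\nu_*},\qquad\Theta\to\Theta(s_*)+\eta\zeta^2/2,\qquad X\to\chi(\operatorname{Im}\zeta/|\operatorname{Re}\zeta|),$$
and replace $\mathcal I$ by the half-line $\eta\zeta<0$. This produces the classical parabolic cylinder problem [19,20], together with matrices $\mathcal R_*$ and $W_*=\bar\partial\mathcal R_*$.

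Let $Y$ be the solution of that problem multiplied by $\mathcal R_*$. The classical result is that $Y$ is bounded and continuous for $\zeta\ne0$, that $\det Y=1$ and $\bar\partial Y=YW_*$, and that $Y=\mathbb I+Y_1/\zeta+O(\zeta^{-2})$ with $Y_1$ off-diagonal. For $\eta=1$,
$$(Y_1)_{12}=\frac{i\sqrt{2\pi}\,e^{i\pi/4+\pi\nu_*/2}}{\beta\,\Gamma(i\nu_*)}.$$
The case $\eta=-1$ follows by complex conjugation and $\zeta\mapsto-\bar\zeta$. Using $1+\alpha\beta=e^{2\pi\nu_*}$ and $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, both cases give
$$(Y_1)_{12}=-\sqrt\omega\,s_*T(0)^2R(s_*).\tag{3.8}$$

We need bounds that vanish with $\varrho$. The explicit solution is holomorphic in $(\alpha,\beta)$, regarded as independent parameters with $1+\alpha\beta\notin(-\infty,0]$, and it equals $\mathbb I$ at $\alpha=\beta=0$. Its expansion at infinity is locally uniform in these parameters, and near $\zeta=0$ it is $O(|\zeta|^{-|\operatorname{Im}\nu_*|})$. Cauchy's estimates along the segment from $(0,0)$ to $(\alpha,\beta)$ therefore give, for all $\zeta\ne0$,
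$$|Y_1|\lesssim\varrho,\qquad|Y-\mathbb I|\lesssim\frac\varrho{|\zeta|},\qquad\Big|Y-\mathbb I-\frac{Y_1}\zeta\Big|\lesssim\frac\varrho{|\zeta|^2}.\tag{3.9}$$

Next we compare $W$ and $W_*$ in $\mathbb D_*$. Integrating by parts in the derivative of $\log\delta$ gives
$$\frac d{dz}\log\big(T(z)(\eta\zeta)^{i\eta\nu_*}\big)=O\big(1+\log_+(1/h)\big).$$
This is uniform in $s_0$, because the other endpoint of $\mathcal I$ contributes $O(|\nu(-s_*)|/s_0)=O(1)$. Thus the three replacements have the following errors:

- for $f$, an error $O(\langle s_0\rangle^{-\ell}h)$;
- for $T$, an error $O(h(1+\log_+(1/h)))$;
- for $\Theta$, an error $O(\omega h^3/s_0)$.

On the support of $\bar\partial X$ we have $|y|\sim h$ and $|\bar\partial X|\lesssim1/h$. By (3.5), both the true and the model exponential are at most $e^{-c\omega h^2}$ there. Consequently
$$|W-W_*|\lesssim w+w_*,\qquad w_*:=\langle s_0\rangle^{-\ell}\big(1+\log_+(1/h)\big)e^{-c\omega h^2}\mathbf 1_{\mathbb D_*}.$$
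Also $|W_*|\lesssim w_*$ in the part of the disk where $h\ge\kappa s_0/2$. Rescaling $h$ by $\sqrt\omega$ and using (3.4) gives
$$\|w_*\|_{\rm I}\lesssim\langle s_0\rangle^{-\ell}\frac{\log\Lambda}{\omega s_0}\lesssim\frac{\log\Lambda}\Lambda,\qquad\|w_*\|_{\rm II}\lesssim\langle s_0\rangle^{-\ell}\frac{\log\Lambda}{\sqrt\omega}\lesssim\frac{\log\Lambda}{\sqrt\Lambda}.\tag{3.10}$$

**Step 5: the error matrix.** Put $\Upsilon=\chi(h/s_0)$. Let $H=\mathbb I+\Upsilon(Y-\mathbb I)$ in each disk, and $H=\mathbb I$ elsewhere. On the annuli $\kappa s_0/2\le h\le\kappa s_0$, (3.4) gives
$$\varrho/|\zeta|\lesssim\langle s_0\rangle^{-\ell}\Lambda^{-1/2},\qquad\varrho/|\zeta|^2\lesssim\langle s_0\rangle^{-\ell}\Lambda^{-1}.\tag{3.11}$$
These bounds hold even when $|\zeta|$ is small on the annuli. By (3.9), $H^{\pm1}$ are uniformly bounded for large $|t|$.

The matrix $E=\tilde n(SH)^{-1}$ has no poles, is bounded, and tends to $\mathbb I$ at infinity. The points $0$ and $\pm s_0$ are removable by boundedness. Hence
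$$E(z)=\mathbb I+\frac1\pi\iint\frac{E\widetilde W(z')}{z-z'},\qquad\widetilde W=S(HW-\bar\partial H)H^{-1}S^{-1}.\tag{3.12}$$
In each disk,
$$HW-\bar\partial H=H(W-W_*)+(1-\Upsilon)W_*-\bar\partial\Upsilon\,(Y-\mathbb I).$$
Write $\widetilde W=W_1+W_2$, where $W_1=-\bar\partial\Upsilon\,SY_1S^{-1}/\zeta$ in the disks and $W_1=0$ elsewhere. We have $\|\bar\partial\Upsilon\|_{\rm I}\lesssim\langle s_0\rangle$ and $\|\bar\partial\Upsilon\|_{\rm II}\lesssim1$. Thus (3.6) and (3.9)–(3.11) give
$$\|W_1\|_{\rm I}\lesssim\frac1{\sqrt\Lambda},\qquad\|W_2\|_{\rm I}\lesssim\frac{\log\Lambda}\Lambda,\qquad\|\widetilde W\|_{\rm II}\lesssim\frac{\log\Lambda}{\sqrt\Lambda}.$$
The last bound and (3.12) imply $\|E-\mathbb I\|_\infty\lesssim\Lambda^{-1/2}\log\Lambda$. Therefore $\|E\widetilde W-W_1\|_{\rm I}\lesssim\Lambda^{-1}\log\Lambda$.

The integral of $W_1$ is evaluated by the Cauchy–Green formula. For $z$ outside the disks it contributes
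$$\sum_{s_*}\frac{A_*}{z-s_*},\qquad A_*=\frac{S(s_*)Y_1S(s_*)^{-1}}{\sqrt\omega},\qquad(1+s_0^{-1})|A_*|\lesssim\Lambda^{-1/2}.$$
Since $\widetilde W$ is supported in $\Sigma$, we may take limits in (3.12) along the imaginary axis:
$$E(0)=\mathbb I-\sum_{s_*}\frac{A_*}{s_*}+O\Big(\frac{\log\Lambda}\Lambda\Big),\qquad\lim_{z\to i\infty}z(E-\mathbb I)=\sum_{s_*}A_*+O\Big(\frac{\log\Lambda}\Lambda\Big).$$

**Step 6: reconstruction.** On the imaginary axis, $n=EST^{\sigma_3}$. Insert this into (2.3) and (2.4), and use $S-\mathbb I=O(\mathcal E)$, $|S_{11}(0)|=1$ and $(Y_1)_{11}=0$. Up to errors $O(\Lambda^{-1}\log\Lambda+\Lambda^{-1/2}\mathcal E)$,
$$q=q_S-\frac1{T(0)^2}\sum_{s_*}\frac{(Y_1)_{12}}{\sqrt\omega\,s_*},\qquad u=u_S+\frac{2i}{T(0)^2}\sum_{s_*}\frac{(Y_1)_{12}}{\sqrt\omega}.$$
Now (3.7) and (3.8) give (3.2).

The error $\Lambda^{-1/2}\mathcal E$ arises only when stationary points exist. For $\epsilon>\frac12$ this requires $x/t>0$, and there $\mathcal E=O(e^{-c\Lambda})$. ∎

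Integrating the square of (3.2) gives the decomposition in the energy norm:
$$\|q-q_{\rm sol}-q_{\rm rad}\|_{L^2}+\|q_x-\partial_xq_{\rm sol}-u_{\rm rad}\|_{L^2}=O(|t|^{-1/2}\log|t|).$$
By (3.4), $|q_{\rm rad}|+|u_{\rm rad}|\lesssim\Lambda^{-1/2}$. Hence $\|q-q_{\rm sol}\|_{W^{1,\infty}}=O(|t|^{-1/2})$.

Suppose that the $j$th soliton is alone at its velocity. By (3.1), its total displacement between $t=-\infty$ and $t=+\infty$ is
$$\frac1{\operatorname{Im}z_j}\sum_{l\ne j}\operatorname{sgn}(v_l-v_j)\log\Big|\frac{z_j-z_l}{z_j-\bar z_l}\Big|-\int_{\mathbb R}\operatorname{sgn}\big(v_g(s)-v_j\big)\frac{\nu(s)\,ds}{|s-z_j|^2}.$$
The sum is the shift found in [13], and the integral is the effect of the radiation. For $\epsilon<\frac12$ the sign factor in the integral changes at $|s|=(1-2\epsilon)^{1/(2-2\epsilon)}|z_j|$. For $\epsilon>\frac12$ the radiation travels to the right while the solitons travel to the left, so this factor is always $+1$.

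### 3.2. The critical case $\epsilon=\frac12$

Put $\mathcal B^+=1$ and $\mathcal B^-(z)=\prod_{j=1}^N\frac{z-\bar z_j}{z-z_j}$. Let $q_{\rm per}^\pm$ be the solution given by Proposition 3 with no eigenvalues and with reflection coefficient $r(s)\mathcal B^\pm(s)^2/\mathcal B^\pm(0)^2$.

**Proposition 6.** *Let $\epsilon=\frac12$. Then*
$$q^\pm_{\rm per}(x,t+\pi)=-q^\pm_{\rm per}(x,t).$$
*For large $\pm t$ and all $x\in\mathbb R$,*
$$|q-q_{\rm sol}-q^\pm_{\rm per}|+|\partial_x(q-q_{\rm sol}-q^\pm_{\rm per})|\le C\,\frac{\log\Lambda}\Lambda.\tag{3.13}$$
*If $r\not\equiv0$, then $\liminf_{|t|\to\infty}\|q-q_{\rm sol}\|_{L^\infty}>0$.*

*Proof.* Here $F(s)=2\operatorname{sgn}s$ on the real line. Replacing $t$ by $t+\pi$ changes the sign of $re^{-i\Theta}$, and hence of $q_{\rm per}^\pm$.

Put $c_0=\frac12\min_j|v_j|$, or $c_0=1$ if $N=0$. For $|x|\ge c_0|t|$, the bounds (3.3) hold and there are no stationary points. The proof of Proposition 5 then applies to both $q$ and $q^\pm_{\rm per}$. It shows that $q-q_{\rm sol}$, $q_{\rm per}^\pm$ and their derivatives are $O(\Lambda^{-1}\log\Lambda)$ in this region.

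Now let $|x|\le c_0|t|$. Then $q_{\rm sol}$ and its derivative are $O(e^{-c\Lambda})$. The matrix $n(\mathcal B^\pm)^{-\sigma_3}$ has the jump corresponding to $r(\mathcal B^\pm)^2$, and its residue coefficients (2.12) are $O(e^{-c\Lambda})$.

Let $n_0$ solve the problem with the same jump and no poles. Its potential is continuous and periodic in $t$ with values in $W^{2,1}$. By Proposition 1, $n_0^{\pm1}$ are bounded uniformly in $(z,x,t)$.

At each $\zeta\in Z$, with residue matrix $C_\zeta$, multiply $n(\mathcal B^\pm)^{-\sigma_3}$ on the right by $\mathbb I-\chi_\zeta C_\zeta/(z-\zeta)$. Here $\chi_\zeta$ is a cutoff equal to one near $\zeta$ and supported in a small fixed disk. Then multiply on the right by $n_0^{-1}$. The resulting matrix $E$ has no jump and no poles. It satisfies the integral equation in (3.12), with $\widetilde W=O(e^{-c\Lambda})$ supported in these disks.

Thus $E(0)-\mathbb I$ and $\lim z(E-\mathbb I)$ are $O(e^{-c\Lambda})$. Formulas (2.3) and (2.4) give $q-q_{\rm per}^\pm=O(e^{-c\Lambda})$, and likewise for the derivative. This proves (3.13).

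Finally, if $r\not\equiv0$, then $q^\pm_{\rm per}(\cdot,t)$ has a nonzero reflection coefficient at every time. Its supremum norm is therefore a positive, continuous and periodic function of $t$, and so it is bounded below. ∎

## 4. Conclusion

We have shown that the fFL equation with $0<\epsilon<1$ has a unique global solution for every regular Schwartz initial value. For $\epsilon\ne\frac12$, this solution resolves on the whole line into solitons, bound states and explicit dispersive radiation. The direction of the radiation reverses at $\epsilon=\frac12$, and at that order it persists as a time-periodic wave. The decomposition of An and Ling corresponds to zero reflection and distinct velocities. Our results do not cover multiple eigenvalues or spectral singularities, and they do not include the rational solution of [13].
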